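\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Tin}{T^{\rm in}}
\newcommand{\Tout}{T^{\rm out}}
\setlist[enumerate]{itemsep=2pt,topsep=4pt}
\title{Greedy Cycle Contraction Beats $3/2$ for Minimum\\
Strongly Connected Spanning Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the unweighted minimum strongly connected spanning
subgraph problem can be approximated within $3/2-2^{-253}$ in deterministic
polynomial time. The first ratio below $3/2$ was obtained by Hajiaghayi and Yun
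[arXiv, 2026], with a margin of about $2^{-330}$. Our algorithm contracts
cycles by one greedy rule and then adds ears. It uses neither a tree
decomposition nor randomized rounding. The guarantee carries over to minimum
equivalent digraphs.
\end{abstract}

\section{Introduction}

In the \emph{minimum strongly connected spanning subgraph} (SCSS) problem, the
input is a strongly connected digraph $G=(V,E)$ on $n\ge2$ vertices. The task
is to retain as few arcs as possible so that every vertex still reaches every
other. The optimum, denoted $\OPT$, lies between $n$ and $2n-2$. The lower end
is attained exactly by the Hamiltonian digraphs, and the upper bound comes from
an in-arborescence and an out-arborescence with a common root.

Khuller, Raghavachari, and Young~\cite{KRY95,KRY96} obtained ratios of about
$1.65$ and $1.62$ by contracting long cycles. Vetta~\cite{Vet01} and Berman,
DasGupta, and Karpinski~\cite{BDK09} reached $3/2$ using lower bounds from
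matchings. That ratio stood until Hajiaghayi and Yun~\cite{HY26} achieved
$3/2-\varepsilon_0$ for a constant $\varepsilon_0>2^{-331}$. To our knowledge,
theirs is the only earlier proof of a ratio below $3/2$. After a first round of
contractions, it builds a tree decomposition with bags of bounded round-trip
radius, solves the regions far from certain hub vertices exactly, and links the
hubs by a forest. It then rounds a linear program over paths at random and
derandomizes the result.

We prove the same theorem, with a larger constant, using none of the steps that
follow their first round of contractions.

\begin{theorem}\label{thm:main}
Unweighted SCSS has a deterministic polynomial-time
$(3/2-\varepsilon_0)$-approximation algorithm with $\varepsilon_0=2^{-253}$.
\end{theorem}

The simplification has three sources.
\begin{enumerate}
\item A potential based on the independence number gives a sharper ear
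construction (Lemma~\ref{lem:completion}). It applies directly to a contracted
graph, so previously bought subgraphs need no special rules.
\item A double count on one spanning tree shows that most short paths of an
optimal solution can be closed into suitable cycles (Lemma~\ref{lem:closing}).
This replaces the tree decomposition, the hubs, and the exact solutions.
\item A greedy sequence of matchings either overlaps an optimal solution or is
nearly disjoint (Section~\ref{sec:final}). Both outcomes supply a score for the
same greedy rule. This replaces the path LP, its rounding, and the
derandomization.
\end{enumerate}

A \emph{minimum equivalent digraph} of an arbitrary digraph is a smallest
spanning subgraph with the same reachability relation. As in~\cite{HY26}, a
standard reduction extends the theorem to this problem.

\begin{corollary}\label{cor:equivalent}
Unweighted minimum equivalent digraph has a deterministic polynomial-time
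$(3/2-2^{-253})$-approximation algorithm.
\end{corollary}

\paragraph{Related work.}
We work within the framework of Hajiaghayi and Yun~\cite{HY26}. From them we
take extendible arcs, the matching inside an optimal solution, and the plan of
buying cycles before a matching-guided completion. Lemma~\ref{lem:skeleton} is
a threshold version of their construction of two arborescences that are heavy
for a fractional matching. The use of two block lengths, with a rescaled
matching for the shorter one, is also their idea. We prove everything that we
need from that paper. Earlier, Laekhanukit, Oveis Gharan, and
Singh~\cite{LOS12} combined sparse extreme points of the cut LP with
arborescence decompositions. Raising a truncated coverage function greedily, as
we do in Section~\ref{subsec:spread}, is the standard method for submodular
covering~\cite{Wol82}.

\section{Overview}

\subsection{\texorpdfstring{The case $\OPT=n+\Omega(n)$}{Linear excess}}

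A solution grown from a root by ears has $n-1$ arcs plus one more for each ear.
We guide the ears by a set $M$ of disjoint paths and cycles, any one of whose
arcs an ear can be made to follow. We track the independence number of the part
of $M$ not yet absorbed, with a small correction for parity. This shows that
$n-1-|M|/2$ ears suffice. Since $M$ can be chosen with at least $2(n-1)-\OPT$
arcs, the output has at most $n-1+\OPT/2$ arcs. This beats the ratio $3/2$
unless $\OPT$ is close to $n$.

\subsection{\texorpdfstring{The case $\OPT=n+o(n)$}{Sublinear excess}}

\paragraph{The gain of a contracted set.}
Suppose that we first contract $N$ cycles, with vertex set $X$. Deleting $X$
from a near-perfect matching can destroy $2|X|$ arcs. The \emph{gain} $g(X)$
measures how much less is lost when the matching is chosen afresh. Adding ears
then gives at most $\frac32n+2N-\frac12g(X)$ arcs. We therefore want linear
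gain from few cycles.

\paragraph{Closing the paths of an optimum.}
An optimal solution splits almost entirely into paths on $s$ vertices, called
blocks. Each block lies on a cycle, but that cycle may run through many other
blocks and spoil them. We control this with a strongly connected subgraph $F$,
nearly all of whose arcs are heavy in a fractional matching. Using many arcs of
$F$ produces gain in itself. If no cycle in a short list of cycles of $F$ is
profitable, then most blocks can be closed with a bounded number of arcs
outside $F$. In effect, a greedy algorithm can choose among almost all blocks
of the unknown optimum.

\paragraph{Two scores.}
We compute $D$ near-perfect matchings, each with as many new arcs as possible,
and let $y$ be their average. If they overlap substantially, then the optimum
has many arcs in their union, since it was a candidate in every round. Long
blocks then carry a large $y$-weight, which is gain. Otherwise $y$ is spread
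over many neighbors at most vertices. Short blocks can then be chosen so that
most vertices have several neighbors in $X$. Deleting $X$ frees a little
capacity almost everywhere, and we gain by scaling $y$ up.

\section{Preliminaries}

We remove loops and parallel copies from the input. Paths and cycles are
directed and simple, and a single vertex counts as a path. We write $E[X]$ for
the arcs with both ends in $X$, $\delta^-(X)$ for the arcs entering $X$, and
$x(A)$ for $\sum_{e\in A}x_e$. Fix a root $r\in V$. All arborescences are
spanning and rooted at $r$.

To \emph{contract} a cycle, we buy its arcs, identify its vertices, and delete
the resulting loops. Parallel arcs are kept, so every arc of the resulting
\emph{quotient} is an arc of $G$. After any sequence of contractions, the
bought arcs strongly connect the preimage of each quotient vertex. Together
with any strongly connected spanning subgraph of the quotient, they form a
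feasible solution for $G$.

\subsection{Extendible arcs and matchings}

An arc $uv$ with $u,v\ne r$ is \emph{extendible} if $v$ reaches $r$ in $G-u$
and $r$ reaches $u$ in $G-v$. Let $E_r$ be the set of extendible arcs. An arc
that lies in some in-arborescence and also in some out-arborescence is
extendible, as the two tree paths show.

Give every vertex a \emph{tail port} and a \emph{head port}, and regard $uv$ as
an edge between the tail port of $u$ and the head port of $v$. A
\emph{matching} is a subset of $E_r$ with at most one arc at each port. A
\emph{fractional matching} is a vector $y\ge0$ supported on $E_r$ with total
weight at most $1$ at each port. Since the graph of ports is bipartite, the
support of $y$ contains a matching with at least $y(E)$ arcs. Also, a
maximum-weight matching of any prescribed size can be found in polynomial
time~\cite{Sch03}.

For the analysis, fix an optimal solution, and inside it an in-arborescence
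$\Tin$ and an out-arborescence $\Tout$. Then $M^*=\Tin\cap\Tout$ is a matching,
and
\begin{equation}\label{eq:optmatching}
 |M^*|\ge2(n-1)-\OPT .
\end{equation}
As $M^*$ is acyclic, $(V,M^*)$ is a disjoint union of $n-|M^*|$ paths. For
$s\ge2$, an \emph{$s$-block} is a subpath of one of them with $s$ vertices. For
any block $P$, the path in $\Tin$ from the last vertex of $P$ to $r$ avoids the
rest of $P$. So does the path in $\Tout$ from $r$ to the first vertex of $P$.
Hence
\begin{equation}\label{eq:closable}
 \text{every block lies on a cycle of $G$.}
\end{equation}

\subsection{The directed cut LP}

The cut relaxation of SCSS is
\begin{equation}\label{eq:lp}
 \min\bigl\{z(E):z\in[0,1]^E,\ z(\delta^-(S))\ge1
 \text{ for all }\varnothing\ne S\subsetneq V\bigr\}.
\end{equation}
Its value is at most $\OPT$, and an optimal extreme point can be computed in
polynomial time~\cite{GLS88}. We use two published facts, both stated in this
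form in~\cite[Section~2]{LOS12}.
\begin{enumerate}[label=(LP\arabic*),leftmargin=*]
\item An extreme point of \eqref{eq:lp} has at most $4n$ coordinates strictly
between $0$ and $1$~\cite{MT04}.
\item Given a rational feasible $z$, one can compute in polynomial time an
explicit convex combination $a\le z$ of incidence vectors of in-arborescences,
and likewise a convex combination $b\le z$ of
out-arborescences~\cite{Edm67,GLS88}.
\end{enumerate}

\subsection{Minimum equivalent digraphs}

\begin{proof}[Proof of Corollary~\ref{cor:equivalent}]
We use the reduction of Moyles and Thompson~\cite{MT69}. A spanning subgraph
preserves reachability if and only if it strongly connects each strong
component internally and contains a representative of each arc in the
transitive reduction of the acyclic component graph. These requirements concern
disjoint sets of arcs. Take one representative of each such arc, and apply
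Theorem~\ref{thm:main} in each nontrivial component.
\end{proof}

\section{Matching completion}\label{sec:completion}

The next lemma allows parallel arcs, so it also applies to quotients.

\begin{lemma}[Completion]\label{lem:completion}
Given a matching $M$, we can find in polynomial time a strongly connected
spanning subgraph with at most $2(n-1)-|M|/2$ arcs.
\end{lemma}

\begin{proof}
Starting from $S=\{r\}$, we maintain a set $S$ that is strongly connected by
the arcs bought so far. Put $U=V\setminus S$. A vertex of $U$ is an
\emph{entry} if it has an arc from $S$, and an \emph{exit} if it has an arc to
$S$. An \emph{ear} is a path in $G[U]$ from an entry to an exit. An ear on $t$
vertices can be moved into $S$ by buying $t+1$ arcs. It therefore suffices to
exhaust $U$ with at most $n-1-|M|/2$ ears.

\paragraph{The potential.}
Regard $M$ as a digraph on $V\setminus\{r\}$. Its components are paths and
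cycles, which we call even or odd according to their number of vertices. Even
paths and odd cycles are \emph{awkward}. Let $\alpha$ denote the independence
number, ignoring directions, and set
\[
 \phi(U)=\alpha(M[U])+\tfrac12\cdot
 \#\{\text{awkward components of $M$ contained in $U$}\}.
\]
Initially, a path on $t$ vertices contributes $(t+1)/2$ and a cycle on $t$
vertices contributes $t/2$. Thus $\phi$ starts at $n-1-|M|/2$. Neither term
increases as $U$ shrinks. Call an ear \emph{good} if removing it lowers
$\alpha(M[U])$, or if it meets two awkward components of $M$ contained in $U$.
A good ear lowers $\phi$ by at least $1$, so we only need to find one whenever
$U\ne\varnothing$.

Number the positions on each path of $M[U]$ as $1,2,\dots$ from its start. An
ear is good if it contains any of the following from a component of $M[U]$:
\begin{enumerate}[label=(\alph*)]
\item a vertex in odd position on an odd path;
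\item a vertex in odd position and a later vertex in even position on an even
path;
\item two consecutive vertices of an even cycle;
\item three consecutive vertices of an odd cycle.
\end{enumerate}
In each case, deleting the listed vertices leaves only even paths in that
component and lowers $\alpha$ by $1$.

\paragraph{Following one matching arc.}
Write $u^+$ and $u^-$ for the successor and predecessor of $u$ in $M[U]$, when
they exist. Every entry $u$ starts an ear $Q_u$ whose second vertex is $u^+$ if
$u^+$ exists. Indeed, $u^+$ reaches $r$ in $G-u$, and we stop such a path just
before it first meets $S$. If $u^+$ does not exist, we use any path from $u$ to
$r$. Symmetrically, every exit $v$ ends an ear that contains $v^-$ if $v^-$
exists.

By (a)--(c), one of these ears is good unless the following holds:
\begin{quote}
$(*)$ Every entry and every exit lies on an even path or an odd cycle of
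$M[U]$. On paths, entries are in even positions and exits are in odd positions.
\end{quote}
Assume $(*)$. Then no path of $M[U]$ starts at an entry or ends at an exit, so
no arc of $M$ runs between $S$ and $U$. Hence every entry and every exit lies
on an awkward component of $M$ contained in $U$.

\paragraph{Awkward components.}
It suffices to find an ear $Q$ from some $u$ to some $v\notin\{u,u^+\}$. If $u$
and $v$ lie on different components, then $Q$ is good. If they lie on one path
and $v$ precedes $u$, then $Q$ is good by (b). Otherwise the path of $M$ from
$u$ to $v$ is an ear with at least three vertices, and it is good by (b) or
(d).

The ear $Q_u$ cannot end at $u$: on a cycle it contains $u^+$, and on a path no
entry is an exit. So we are done unless, for every entry $u$, the vertex $u^+$
exists and is an exit. Assume this, and fix an entry $u$. By $(*)$, the vertex
$u^-$ exists. As $u^-u$ is extendible, there is a path from $r$ to $u^-$ in
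$G-u$. Its part after the last vertex in $S$ starts at an entry $w\ne u$.
Append $u$ and $u^+$ to this part and shortcut it, obtaining an ear from $w$ to
$u^+$. Since $w^+\ne u^+$, we are done unless $w=u^+$. In that case $u^+$ is an
entry, so its successor $u^{++}$ is an exit. A $2$-cycle is not awkward, so
$u,u^+,u^{++}$ is an ear of the required kind.

Every ear used in this argument is found by a graph search.
\end{proof}

For $X\subseteq V$, let $\nu(X)$ be the maximum size of a matching with no
endpoint in $X$. Define the \emph{gain} of $X$ by
\[
 g(X)=\nu(X)+2|X|-n .
\]

\begin{corollary}[Completion after contractions]\label{cor:completion}
Suppose that $N$ cycles have been contracted, and let $X$ be the set of
vertices of $G$ that have been merged with another vertex. In polynomial time
we can extend the bought arcs to a feasible solution with at most
$\frac32n+2N-\frac12g(X)$ arcs.
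\end{corollary}

\begin{proof}
Let the quotient have $\hat n$ vertices. Then $\hat n\le n-|X|+N$, and the
contractions bought $n-\hat n+N$ arcs. An extendible arc with both ends outside
$X$ remains extendible in the quotient rooted at the image of $r$, because its
two witnessing paths project to witnessing walks. Applying
Lemma~\ref{lem:completion} to the quotient gives a total of at most
\[
 (n-\hat n+N)+2\hat n-\tfrac12\nu(X)
 \le2n-|X|+2N-\tfrac12\nu(X)
 =\tfrac32n+2N-\tfrac12g(X).\qedhere
\]
\end{proof}

\section{Greedy cycle contraction}\label{sec:greedy}

From here until Section~\ref{subsec:ratio}, we set $d=2^{-251}n$ and assume
\begin{equation}\label{eq:near}
 \OPT\le n+d-2 .
\end{equation}
In particular $d\ge2$. Call a matching or fractional matching
\emph{near-perfect} if its total weight is at least $n-d$. By
\eqref{eq:optmatching}, $M^*$ is near-perfect.

Let $y$ be a near-perfect fractional matching. The ports of $X$ carry total
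weight at most $2|X|$, and arcs of $E[X]$ are counted twice in this total.
Thus $y(E[V\setminus X])\ge n-d-2|X|+y(E[X])$. Since
$\nu(X)\ge y(E[V\setminus X])$, we get
\begin{equation}\label{eq:gain}
 g(X)\ge y(E[X])-d .
\end{equation}

Fix an integer block size $s$ with $2\le s\le2^{72}$, and put
\begin{equation}\label{eq:parameters}
 \lambda=\frac1{2^{10}s},\qquad \beta=\lambda^3,\qquad K=\frac4{\lambda^2}.
\end{equation}
Then $K$ is an integer and $d\le\beta n/32\le\lambda n/2$.

\subsection{A heavy spanning subgraph}

\begin{lemma}[Heavy subgraph]\label{lem:skeleton}
In polynomial time we can find a near-perfect fractional matching $x$ and a
strongly connected spanning subgraph $F$ in which at most $13\lambda n$ arcs
have $x_e<\lambda$.
\end{lemma}

\begin{proof}
Let $z$ be an optimal extreme point of \eqref{eq:lp}. By (LP1), it has at most
$4n+z(E)\le6n$ nonzero coordinates. Take $a,b\le z$ from (LP2) and set
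$x_e=\min\{a_e,b_e\}$. The vector $a$ has weight at most $1$ at each tail port,
the vector $b$ has weight at most $1$ at each head port, and every arc in both
supports is extendible. So $x$ is a fractional matching, and
\[
 x(E)\ge a(E)+b(E)-z(E)\ge2(n-1)-\OPT\ge n-d .
\]
For $A=\{e:x_e<\lambda\}$ we have $a(A)\le x(A)+a(E)-x(E)\le6\lambda n+d$.
Hence some in-arborescence in the combination $a$ has at most $6\lambda n+d$
arcs in $A$. The same holds for $b$. Let $F$ be the union of these two
arborescences.
\end{proof}

Fix these $x$ and $F$. Let $Z$ be the set of tails of arcs of $F$ with
$x_e<\lambda$, so that $|Z|\le13\lambda n$.

\subsection{The greedy rule}

A \emph{score} is a nonnegative, nondecreasing function $f$ on subsets of $V$
that can be evaluated in polynomial time. We call $f$ \emph{$s$-guiding} if
every $X$ with $g(X)<\beta n/4$ satisfies the following two conditions.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
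\item $f(X)\le2\beta n$.
\item Every family of disjoint $s$-blocks that avoids $X$ and covers at least
$\frac{31}{32}n$ vertices contains a block $P$ with
$f(X\cup V(P))\ge f(X)+64$.
\end{enumerate}

\par\medskip\noindent
\begin{minipage}{\linewidth}
\hrule\vspace{5pt}
\textbf{Algorithm 1. Greedy cycle contraction}\par\smallskip\small
\textbf{Input.} $G$, the block size $s$, a score $f$, and $x,F$ from
Lemma~\ref{lem:skeleton}.\par
\textbf{Output.} A strongly connected spanning subgraph of $G$.\par\smallskip
Let $\widehat G$ be the current quotient and $X$ the set of merged vertices.
Initially $\widehat G=G$ and $X=\varnothing$.
\begin{enumerate}[leftmargin=*]
\item For every path $P$ of $\widehat G$ with $2$ or $s$ vertices that lies on
a cycle, list a cycle $C_P$ containing $P$ with the fewest arcs outside $F$.
\item A listed cycle is \emph{eligible} if it has at most $K$ arcs outside $F$
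and contracting it raises $x(E[X])+f(X)$ by at least $64$. If $g(X)<\beta n/4$
and an eligible cycle exists, contract one and return to Step~1.
\item Otherwise, return the solution given by Corollary~\ref{cor:completion}.
\end{enumerate}
\vspace{3pt}\hrule
\end{minipage}\par\medskip

Each $C_P$ is found by a shortest-path computation from the last vertex of $P$
to the first, avoiding the interior of $P$, with length $0$ on $F$ and $1$
elsewhere. The next lemma shows that the list offers most blocks of the
optimum.

\begin{lemma}[Closing blocks]\label{lem:closing}
Suppose that $|X\cup Z|\le15\lambda n$ and that no listed cycle contained in
$F$ is eligible. Then there is a family of disjoint $s$-blocks, avoiding $X$
and covering at least $\frac{31}{32}n$ vertices, such that for each of its
blocks $P$ the cycle $C_P$ exists and has at most $K$ arcs outside $F$.
\end{lemma}

\begin{proof}
Cut each path of $(V,M^*)$ into $s$-blocks, leaving fewer than $s$ of its
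vertices unused. There are at most $d\le\lambda n$ such paths. Discard the at
most $15\lambda n$ blocks that meet $X\cup Z$.

The image $\widehat F$ of $F$ in $\widehat G$ is strongly connected. Let $T$ be
a set of arcs of $\widehat F$ that forms a spanning tree when directions are
ignored. For each $e\in T$, the listed cycle $C_e$ lies in $\widehat F$, so it
is not eligible. Every vertex of $V\setminus(X\cup Z)$ on $C_e$ has an outgoing
cycle arc of $x$-weight at least $\lambda$, and contracting $C_e$ would add
this arc to $E[X]$. Hence $C_e$ contains fewer than $64/\lambda$ such vertices,
and it meets fewer than $64/\lambda$ of the remaining blocks.

For a remaining block $P$, let $T_P=\{e\in T:C_e\text{ meets }P\}$. Counting
pairs $(e,P)$ gives $\sum_P|T_P|\le64n/\lambda$. So at most
$64n/(\lambda K)=16\lambda n$ blocks have $|T_P|\ge K$. Discard these as well.
The surviving blocks miss at most $s(1+15+16)\lambda n=n/32$ vertices.

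Fix a surviving block $P$. Since $P$ avoids $X$, the cycle in
\eqref{eq:closable} projects to a closed walk of $\widehat G$ that traverses
$P$ and otherwise avoids it. Thus $C_P$ exists. Deleting $T_P$ splits $T$ into
at most $K$ subtrees, and each vertex of $P$ forms a subtree by itself. Two
distinct vertices in one subtree reach each other in $\widehat F-V(P)$, using
the cycles $C_e$ of that subtree.

Suppose that two arcs of $C_P$ outside $F$ had tails $u$ and $v$ in the same
subtree. Then $u,v\notin V(P)$. Say that $u$ precedes $v$ on the return path
from the last vertex of $P$ to the first. Replace the segment from $u$ to $v$
by a path in $\widehat F-V(P)$, and shortcut the return to a simple path. This
gives a cycle containing $P$ with fewer arcs outside $F$, contrary to the
choice of $C_P$. So $C_P$ has at most one such arc per subtree.
\end{proof}

\begin{lemma}[Greedy contraction]\label{lem:greedy}
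If $f$ is $s$-guiding, then Algorithm~1 returns at most $\frac32n-\beta n/64$
arcs.
\end{lemma}

\begin{proof}
Consider any iteration with $g(X)<\beta n/4$, after $N$ contractions. By
\eqref{eq:gain}, we have $x(E[X])\le\beta n/2$. With (G1), this gives
\begin{equation}\label{eq:steps}
 N\le\frac{x(E[X])+f(X)}{64}\le\frac5{128}\beta n .
\end{equation}
For each vertex of $X\setminus Z$, consider its outgoing arc on the cycle that
first merged it. At most $KN\le\lambda n$ of these arcs lie outside $F$. The
others lie in $E[X]$ and have $x$-weight at least $\lambda$, so there are at
most $x(E[X])/\lambda\le\lambda n$ of them. Therefore
$|X\cup Z|\le15\lambda n$.

If no listed cycle contained in $F$ is eligible, Lemma~\ref{lem:closing} and
(G2) give a block $P$ that raises $f$ by at least $64$ and whose cycle $C_P$
has at most $K$ arcs outside $F$. As $f(X)$ and $x(E[X])$ are nondecreasing in
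$X$, this cycle is eligible. So an eligible cycle always exists, and the
algorithm stops only when $g(X)\ge\beta n/4$.

Applying \eqref{eq:steps} just before the last contraction bounds the total
number of contractions by $\frac5{128}\beta n+1$. By
Corollary~\ref{cor:completion} and $2\le d\le\beta n/32$, the output has at
most
\[
 \frac32n+\frac5{64}\beta n+2-\frac18\beta n\le\frac32n-\frac1{64}\beta n
\]
arcs.
\end{proof}

\section{Final analysis}\label{sec:final}

It remains to find a guiding score. Let $D=2^{62}$. For $j=1,\dots,D$, compute
a near-perfect matching $M_j$ with as many arcs outside
$M_1\cup\dots\cup M_{j-1}$ as possible. Let $Y=M_1\cup\dots\cup M_D$, and let
$y$ be the average of the incidence vectors of these matchings. Then $y$ is a
near-perfect fractional matching with $y_e\ge1/D$ for all $e\in Y$. Since $M^*$
is a candidate in every round, each round adds at least $|M^*\setminus Y|$ new
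arcs. Hence
\begin{equation}\label{eq:union}
 |Y|\ge D\,|M^*\setminus Y| .
\end{equation}

\subsection{Long blocks for overlapping matchings}

\begin{lemma}[Overlapping matchings]\label{lem:long}
If $|Y|<\frac78Dn$, then the score $f(X)=y(E[X])$ is $s$-guiding for
$s=2^{10}D=2^{72}$.
\end{lemma}

\begin{proof}
Condition (G1) follows from \eqref{eq:gain}. A family as in (G2) has at most
$n/s$ blocks, so it contains at least $\frac{31}{32}n-n/s\ge\frac{15}{16}n$
arcs of $M^*$. By \eqref{eq:union}, fewer than $\frac78n$ of these lie outside
$Y$. The blocks therefore have total $y$-weight at least $n/(16D)$, and one of
them has weight at least $s/(16D)=64$. None of its arcs is in $E[X]$, so it
raises $f$ by at least $64$.
\end{proof}

\subsection{Short blocks for nearly disjoint matchings}\label{subsec:spread}

For a port $i$ and a set $W\subseteq V$, let $\deg_W(i)$ be the number of arcs
of $Y$ at $i$ whose other endpoint lies in $W$. Note that
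$\deg_W(i)\le\min\{D,|W|\}$. Sums over $i$ range over all $2n$ ports.

\begin{lemma}[Nearly disjoint matchings]\label{lem:short}
If $|Y|\ge\frac78Dn$, then for $s=2^8$ the score
\[
 f(X)=\frac1D\sum_i\min\{s,\deg_X(i)\}
\]
is $s$-guiding.
\end{lemma}

\begin{proof}
Here $\beta=2^{-54}=s/D$, which gives (G1). For (G2), let $g(X)<\beta n/4$, and
take a family of disjoint $s$-blocks that avoids $X$ and whose vertex set $W$
has $|W|\ge\frac{31}{32}n$. In particular $|X|\le n/32$. Let
$\rho_i=\max\{0,\,1-\deg_X(i)/s\}$ be the unfilled fraction of port $i$. We
first show that $\sum_i\rho_i$ is large, and then that some block fills many
ports.

Restrict $y$ to $E[V\setminus X]$ and multiply it by $1+\beta$. The total
weight is then at least $(1+\beta)(n-d-2|X|)$, and the weight at port $i$ is at
most
\[
 (1+\beta)\Bigl(1-\frac{\deg_X(i)}D\Bigr)
 \le1+\beta-\frac{\deg_X(i)}D\le1+\beta\rho_i .
\]
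Removing the excess at each port in turn costs at most $\beta\sum_i\rho_i$ and
leaves a fractional matching that avoids $X$. Consequently
\[
 g(X)\ge\beta(n-2|X|)-2d-\beta\sum_i\rho_i .
\]
Using $g(X)<\beta n/4$, $|X|\le n/32$, and $d\le\beta n/32$, we obtain
$\sum_i\rho_i\ge\frac58n$.

A block $P$ of the family has $\deg_{V(P)}(i)\le s$ at every port, so
\[
 f(X\cup V(P))-f(X)=\frac1D\sum_i\min\{s\rho_i,\deg_{V(P)}(i)\}
 \ge\frac1D\sum_i\rho_i\deg_{V(P)}(i).
\]
Each vertex is incident with at most $2D$ arcs of $Y$, which gives
\[
 \sum_i\deg_W(i)\ge2|Y|-2D(n-|W|)\ge\frac{27}{16}Dn .
\]
Since $\rho t\ge\rho+t-1$ for $\rho,t\in[0,1]$, the increases of $f$ summed
over all blocks of the family are at least
\[
 \sum_i\rho_i\frac{\deg_W(i)}D
 \ge\sum_i\rho_i+\frac1D\sum_i\deg_W(i)-2n
 \ge\Bigl(\frac58+\frac{27}{16}-2\Bigr)n>\frac n4 .
\]
There are at most $n/256$ blocks, so one of them raises $f$ by at least $64$.
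\end{proof}

\subsection{The approximation ratio}\label{subsec:ratio}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We no longer assume \eqref{eq:near}. The first candidate solution comes from
Lemma~\ref{lem:completion} with a maximum matching. If a near-perfect matching
exists, we also compute $Y$. According to the size of $Y$, we run Algorithm~1
with the block size and score of Lemma~\ref{lem:long} or
Lemma~\ref{lem:short}. The subgraph $F$ is always formed from the arborescences
in (LP2) with the fewest arcs having $x_e<\lambda$, so this second candidate is
feasible even if \eqref{eq:near} fails. We return the smaller candidate.

If \eqref{eq:near} holds, then the chosen score is guiding and
$\beta\ge2^{-246}$. By Lemma~\ref{lem:greedy}, the second candidate has at most
$(\frac32-2^{-252})n\le(\frac32-2^{-252})\OPT$ arcs.

Otherwise $\OPT>n+d-2$. Averaging this with $\OPT\ge n$ gives
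$\OPT>n-1+d/2\ge(1+2^{-252})(n-1)$, and hence $n-1\le(1-2^{-253})\OPT$. By
\eqref{eq:optmatching} and Lemma~\ref{lem:completion}, the first candidate has
at most
\[
 n-1+\tfrac12\OPT\le\bigl(\tfrac32-2^{-253}\bigr)\OPT
\]
arcs.

\paragraph{Running time.}
The algorithm solves one cut LP and a constant number of weighted matching
problems. It then performs fewer than $n$ contractions. Each iteration computes
$g(X)$ by bipartite matching and examines $n^{O(s)}$ paths, with one
shortest-path computation per path. Since $s\le2^{72}$ is a constant, the
algorithm runs in deterministic polynomial time.
\end{proof}

\paragraph{AI Use Statement.}
This paper, including its proofs, was written by an AI model. It has not been
refereed.

\end{document}
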